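# A short proof of the polytopality criterion for maniplexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garza-Vargas and Hubard characterized the flag graphs of abstract polytopes among maniplexes by a component intersection property and by two path intersection properties. We prove all these equivalences from the definitions in about a page. The key step compares independently chosen "turning points" between two flags and needs no induction. The arXiv statement of the theorem contains one further implication: that a maniplex has these properties whenever its face poset is a polytope. This holds in ranks at most 3 and fails in every higher rank. We give short proofs of both facts.

## 1. Definitions and statement

Write $[n]=\{0,\dots,n-1\}$. Graphs and posets may be infinite.

**Polytopes.** An *$n$-polytope* is a poset with a least element, a greatest element and a strictly increasing rank function to $\{-1,\dots,n\}$, satisfying three conditions.

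- Every maximal chain has an element of each rank.
- *Diamond condition.* If $E<G$ have ranks $i-1$ and $i+1$, then exactly two elements lie strictly between them.
- *Strong flag connectivity.* Any two maximal chains $\Phi,\Psi$ are joined by a sequence of successively adjacent maximal chains, all containing $\Phi\cap\Psi$.

Here two maximal chains are *$i$-adjacent* if they differ exactly in rank $i$, and *adjacent* if they are $i$-adjacent for some $i$. Every chain extends to a maximal one. So the diamond condition says precisely that each maximal chain has exactly one $i$-adjacent maximal chain for each $i\in[n]$.

The *flag graph* $\mathcal G(Q)$ of a polytope $Q$ has the maximal chains as vertices, with $i$-adjacent chains joined by an edge of colour $i$.

**Maniplexes.** An *$n$-maniplex* $M$ is a connected simple graph with edges coloured by $[n]$, in which each vertex $u$ lies on exactly one edge $\{u,u^i\}$ of each colour $i$, and
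$$(u^i)^j=(u^j)^i\qquad\text{whenever } |i-j|>1 .$$
Its vertices are called *flags*. Connectedness is implicit in [1] and explicit in [2, 3, 4].

For $A\subseteq[n]$, write $u\sim_A v$ if some walk from $u$ to $v$, possibly of length zero, has all its colours in $A$. This is an equivalence relation. The subscripts $<i$, $>i$ and $(i,j)$ denote the colours below $i$, above $i$, and strictly between $i$ and $j$.

**Faces.** For $-1\le i\le n$, delete the edges of colour $i$ and let $F_i(u)$ be the component containing $u$. This subgraph, labelled with the rank $i$, is an *$i$-face*. The only faces of ranks $-1$ and $n$ are two copies of $M$.

Let $P_M$ be the set of faces, with $F<G$ if $F$ has smaller rank than $G$ and they share a flag. Put
$$\beta(u)=\{F_{-1}(u),F_0(u),\dots,F_n(u)\}.$$
We call $M$ *faithful* if $\beta$ is injective.

**Theorem 1.** *For an $n$-maniplex $M$, the following are equivalent.*

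- **(a)** *$M$ is isomorphic, as a coloured graph, to the flag graph of a polytope.*
- **(b)** *Strong path intersection property: for all $A,B\subseteq[n]$, if $u\sim_A v$ and $u\sim_B v$, then $u\sim_{A\cap B}v$.*
- **(c)** *Weak path intersection property: for all $i<j$ in $[n]$, if $u\sim_{>i}v$ and $u\sim_{<j}v$, then $u\sim_{(i,j)}v$.*
- **(d)** *Component intersection property: the intersection of the faces in any chain of $P_M$ is a connected subgraph.*
- **(e)** *$P_M$ is a polytope and $M$ is faithful.*

*When these hold, $\beta$ is an isomorphism from $M$ to $\mathcal G(P_M)$.*

Theorem 4.5 of the arXiv version of [1] states (d)⇔(e) without faithfulness. The next result determines exactly when that is correct.

**Theorem 2.** *If $n\le3$, faithfulness can be omitted from (e). For every $n\ge4$ it cannot: there is an $n$-maniplex that fails (a)–(e), although $P_M$ is the face lattice of the $n$-simplex.*

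## 2. Previous work and what is new

Maniplexes are due to Wilson [7]. Theorem 1 is due to Garza-Vargas and Hubard [1, Theorems 4.5, 5.6, 5.8 and Corollary 5.7], and theirs is the only earlier proof I know. Hubard and Mochán [3] and Mochán [4] quote the criterion. Cunningham and Hubard [2] deduce recursive versions from it. Its antecedent for regular polytopes is the theory of string C-groups [6, Section 2E].

The threshold between ranks 3 and 4 is due to Hubard and Toledo [5], who used unfaithful maniplexes to disprove a conjecture of Hartley. I cite their work from memory and claim no priority for Theorem 2. It is proved here so that every assertion of the original theorem is either proved or refuted.

**The contribution is the simpler proof of Theorem 1.** It keeps three ideas from [1], all proved again below: sorting a walk around one missing colour, comparing two such walks, and the map $\beta$. It simplifies the argument in three ways.

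1. **The hard implication (c)⇒(d) becomes direct.** In [1] it is an induction on the length of the chain. Each step takes the walk built so far, sorts it into many blocks by a further lemma, and repairs it while preserving the colours already avoided. We observe that no such compatibility has to be maintained. One chooses a turning point for each face, independently and arbitrarily, and joins these points in order.
2. **The polytope axioms come from one formula.** In [1], faithfulness, the diamond condition and strong flag connectivity have three separate proofs. Here they are the empty, singleton and general cases of formula (2) below.
3. **The equivalences form one cycle resting on one lemma.** We use no product decomposition of faces, no sections and no induction on the rank.

No proof below depends on a cited result.

## 3. Proof of Theorem 1

We repeatedly use that a walk avoiding colour $i$ stays inside one $i$-face.

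**Lemma.** *Let $M$ be any maniplex.*

1. *If $u,v$ lie in the same $i$-face, there is a flag $w$, called a turning point, with $u\sim_{<i}w\sim_{>i}v$.*
2. *$P_M$ is a poset, and its maximal chains are exactly the sets $\beta(u)$.*

*Proof.* (1) Take a walk from $u$ to $v$ avoiding colour $i$. Colours below $i$ commute with colours above $i$, so we can move all the former to the front without changing the endpoint.

(2) Let $G_1,\dots,G_k$ be faces of increasing ranks, each meeting the next. We claim they have a common flag. Given $v\in G_1\cap\dots\cap G_t$ with $t<k$, pick $u\in G_t\cap G_{t+1}$. Part (1) gives $u\sim_{<i}w\sim_{>i}v$, where $i$ is the rank of $G_t$. Then $w$ lies in $G_{t+1}$ because $u$ does, and in $G_1,\dots,G_t$ because $v$ does. Repeating this step proves the claim.

The case $k=3$ shows that $<$ is transitive. The general case shows that every chain lies in some $\beta(u)$, which is itself a chain with one face of each rank. ∎

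**(a)⇒(b).** In the flag graph of a polytope,
$$u\sim_A v\iff\text{the chains $u$ and $v$ agree in every rank outside $A$.}\tag{1}$$
Indeed, an edge of colour $i$ changes only rank $i$, and the converse is strong flag connectivity. Chains that agree outside $A$ and outside $B$ agree outside $A\cap B$.

**(b)⇒(c).** This is a special case.

**(c)⇒(d).** Let $u,v$ lie in all the faces of a chain. The faces of ranks $-1$ and $n$ are the whole connected graph $M$, so we may assume the ranks are $0\le i_1<\dots<i_k\le n-1$, with $k\ge1$. For each of these ranks $i$, choose any turning point $w_i$:
$$u\sim_{<i}w_i\sim_{>i}v .$$
If $i<j$, then $w_i\sim_{<j}w_j$ by way of $u$, and $w_i\sim_{>i}w_j$ by way of $v$. So (c) gives $w_i\sim_{(i,j)}w_j$. Hence
$$u\ \sim_{<i_1}\ w_{i_1}\ \sim_{(i_1,i_2)}\ w_{i_2}\ \sim_{(i_2,i_3)}\ \cdots\ \sim_{(i_{k-1},i_k)}\ w_{i_k}\ \sim_{>i_k}\ v .$$
This walk avoids all of $i_1,\dots,i_k$, so it lies in every face of the chain.

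**(d)⇒(e).** By the Lemma, $P_M$ is a poset whose maximal chains are the $\beta(u)$, each with one face of every rank. It has least and greatest elements by construction.

Given flags $u,v$, let $D$ be the set of ranks in which $\beta(u)$ and $\beta(v)$ differ. Their common faces form a chain. The intersection of this chain contains $u$ and $v$, and all its edges have colours in $D$. So (d) gives
$$u\sim_D v.\tag{2}$$

- If $D=\varnothing$, then (2) gives $u=v$. So $M$ is faithful. In particular $\beta(u^i)$, which agrees with $\beta(u)$ outside rank $i$, is $i$-adjacent to $\beta(u)$.
- If $D=\{i\}$, then (2) gives $v=u^i$. So $\beta(u^i)$ is the only maximal chain $i$-adjacent to $\beta(u)$. This is the diamond condition.
- In general, $\beta$ maps the walk in (2) to a sequence of adjacent maximal chains in which only ranks in $D$ change. This is strong flag connectivity.

**(e)⇒(a), and the final assertion.** By faithfulness and the Lemma, $\beta$ is a bijection from the flags of $M$ to the maximal chains of $P_M$. The chains $\beta(u)$ and $\beta(u^i)$ are distinct and agree outside rank $i$, so $\beta(u^i)$ is the unique $i$-neighbour of $\beta(u)$. Thus $\beta\colon M\to\mathcal G(P_M)$ is an isomorphism of coloured graphs. ∎

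The polytope in (a) is necessarily isomorphic to $P_M$. By (1), each face of $\mathcal G(Q)$ consists of the maximal chains through one element of $Q$, and two faces meet exactly when those elements are comparable.

## 4. Proof of Theorem 2

**Ranks $n\le3$.** Suppose $P_M$ is a polytope. We show that each flag $u$ is determined by its faces. For $n=0$ there is only one flag, and for $n=1$ the $0$-faces are single flags.

For $n=2$, the face $E=F_1(u)$ has flags $u$ and $u^0$. By the diamond condition, $E$ meets two $0$-faces. So $u$ is the only flag in $F_0(u)\cap E$.

For $n=3$, the face $E=F_1(u)$ is a 4-cycle with colours $0$ and $2$. By the diamond condition, it meets two $0$-faces and two $2$-faces. Its two edges of colour $2$ therefore lie in different $0$-faces, and its two edges of colour $0$ lie in different $2$-faces. So the set of flags in $F_0(u)\cap E\cap F_2(u)$ is $\{u,u^2\}\cap\{u,u^0\}=\{u\}$.

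**Ranks $n\ge4$.** We take a double cover of the flag graph of the simplex. It is an instance of the "$I$-double" construction described in [2, Section 2.4].

The flags are the pairs $(x,\varepsilon)$, where $x=(x_0,\dots,x_n)$ is an ordering of $\{0,\dots,n\}$ and $\varepsilon\in\mathbb Z/2$. Define
$$(x,\varepsilon)^i=(xs_i,\ \varepsilon+i),$$
where $s_i$ swaps the entries in positions $i$ and $i+1$. These maps are involutions, they send each flag to $n$ distinct other flags, and the $i$th and $j$th commute when $|i-j|>1$.

The walk with colours $0,1,0,1,0,1$ fixes $x$ and changes $\varepsilon$. So does the walk with colours $2,3,2,3,2,3$. Since the $s_i$ generate the symmetric group, the graph is connected, and is therefore a maniplex $M$.

Now delete one colour $j$. The remaining swaps generate exactly the reorderings that preserve the set $\{x_0,\dots,x_j\}$. At least one of the two walks above avoids $j$, so $\varepsilon$ can still be changed freely. Hence the $j$-faces have the flag sets
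$$F_S=\bigl\{(x,\varepsilon):\{x_0,\dots,x_j\}=S\bigr\},\qquad |S|=j+1 .$$
Two such sets $F_S$ and $F_T$ meet exactly when one of $S,T$ contains the other. Thus $P_M$ is the lattice of subsets of $\{0,\dots,n\}$, which is the face lattice of the $n$-simplex.

However, $\beta(x,0)=\beta(x,1)$. So (e) fails, and by Theorem 1 so do (a)–(d). ∎

**Remark 1.** The example locates the gap in the arXiv proof of [1, Theorem 4.5]. That proof asserts that, when $P_M$ is a polytope, an $i$-face meeting an $(n-1)$-face meets it in a single $i$-face of the latter. In our example with $n=4$, an incident $1$-face and $3$-face meet in eight flags, which form two disjoint 4-cycles of colours $0$ and $2$.

**Remark 2.** The diamond condition cannot be dropped from (e) either, contrary to [1, Corollary 4.4]. The torus map $\{4,4\}_{(1,1)}$ of [1, Section 3] has 16 flags, 2 vertices, 4 edges and 2 squares, and any two of its faces of different ranks are incident. Its poset is therefore strongly flag connected and has 16 maximal chains, so the map is faithful by the Lemma. But four edges lie between each vertex and each square.
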